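\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hlab}{\cH_{\lambda,\alpha,\beta}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Shepler and Witherspoon
describing the strong PBW deformations of the smash product of a Koszul
algebra with a Hopf algebra by six conditions on parameter functions.
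The first condition provides a normal form. The other five say that two
explicit consequences of the relations are not new relations.
One induction then rules out new relations in every degree.
The only fact quoted is exactness of the Koszul complex at one term.
The proof is valid in every characteristic, makes no use of the antipode,
and corrects two signs in the original statement.
\end{abstract}

\title[Normal forms and Hopf actions on Koszul algebras]
{Normal forms\\ and Hopf actions on Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: PBW deformation, smash product, Koszul algebra,
Hopf algebra, Hecke algebra}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adding terms of lower degree to the relations of a graded algebra
usually makes the algebra collapse. Theorems of Poincar\'e-Birkhoff-Witt
(PBW) type tell us when it does not. For a finite group acting on a
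polynomial ring, the algebras that survive include those of
Drinfeld~\cite{Drinfeld}, Lusztig~\cite{Lusztig}, and Etingof and
Ginzburg~\cite{EG}. Walton and Witherspoon~\cite{WW} treated a Hopf algebra
$H$ acting on a Koszul algebra $S$, perturbing the relations of $S$ only.
Shepler and Witherspoon perturbed the action as well, first for
groups~\cite{SW-group} and then for all Hopf algebras with bijective
antipode~\cite{SW}. Their main theorem \cite[Theorem~11.2]{SW} describes
the strong PBW deformations of $S\#H$ by six conditions on three parameter
functions $\lambda,\alpha,\beta$.

The proof in \cite{SW} identifies PBW deformations with fibers of graded
deformations and applies obstruction theory in Hochschild cohomology.
It then computes Gerstenhaber brackets on a twisted product resolution
by means of twisted Alexander-Whitney and Eilenberg-Zilber maps.
In this note we prove the theorem by a direct calculation with the
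relations (see Theorem~\ref{thm:main}). We first impose only the relations
that move $H$ past the generators of $S$. The first condition says that the
resulting algebra $E$ has the expected normal form. We next expand two
elements of $E$ in that normal form, and their homogeneous components are
the other five conditions. A short induction finishes the proof.
From the literature we need only that the Koszul complex of $S$ is exact
in homological degree~$2$. The description of the Hochschild cocycles that
lift to graded deformations then follows from the PBW theorem
(see Corollary~\ref{cor:lift}).

Several of the ideas are borrowed. The PBW theorem for Koszul algebras
over a field is due to Braverman and Gaitsgory~\cite{BG} and to Polishchuk
and Positselski~\cite{PP}. The argument closest to ours is that of Berger
and Ginzburg \cite[Proposition~3.3 and Theorem~3.4]{BeGi}, who follow
\cite{PP}. From them we take the filtration of the ideal of relations,
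the form \eqref{eq:koszul} of the Koszul hypothesis, and the plan of
removing one tensor factor at a time. Their theorem concerns tensor
algebras over von Neumann regular rings, and so does not apply to a general
$H$. We run the induction inside $E$, where all tensor products are over
a field, and we replace their calculation for nonoverlapping relations by a
degree count. Our construction of $E$ is the familiar construction of an
Ore extension by operators, and testing relations on overlaps is the
principle behind Bergman's Diamond Lemma~\cite{Bergman}.

There are also general PBW theorems over noncommutative base rings, under
projectivity or flatness hypotheses; see He, Van Oystaeyen, and
Zhang~\cite{HVZ}, Ardizzoni, Saracco, and \c{S}tefan~\cite{ASS}, and
Positselski~\cite{Pos}. The last two study regularity of a central element
by homological methods, as Cassidy and Shelton~\cite{CS} did over a field.
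Any route through these theorems would need their proofs in addition to a
translation into the six conditions. We use none of them, nor any result
of~\cite{SW}.

Our statement differs from the one printed in \cite{SW} in the sign of one
term in Condition~(2) and of one term in Condition~(4). The change is
necessary. With the printed signs, there are parameters that satisfy all six
conditions and define the zero algebra, and there is a strong PBW
deformation that violates them (see Appendix~\ref{app:signs}). Our signs
agree with those for group actions in \cite[Theorem~2.5]{SW-group}.

\subsection*{Outline}
Section~\ref{sec:setup} contains the definitions and the six conditions.
We construct the algebra $E$ in Section~\ref{sec:normal}, interpret
Conditions (2)--(6) in Section~\ref{sec:five}, and carry out the induction
in Section~\ref{sec:induction}. The theorem is assembled in
Section~\ref{sec:main}, and two corollaries follow it.

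\subsection*{Notation and Conventions}
The field $k$ may have any characteristic, and $\ot$ means $\ot_k$.
Algebras are associative and unital. We write $m$ for multiplication in the
Hopf algebra $H$ and $\sum h_1\ot h_2$ for the coproduct of $h$.
For a vector space $V$, we abbreviate $V^{\ot n}$ to $V^n$ and put
$V^{-1}=0$. A product of subspaces of an algebra means the span of the
products of their elements.

\section{Smash products and parameter functions}\label{sec:setup}

We fix a Koszul algebra $S=T/I$, where $T=T_k(V)$ for a finite dimensional
space $V$ and $I$ is the ideal generated by $\R\subset V\ot V$. Set
$$
I_n=\sum_{i+j=n-2}V^i\ot\R\ot V^j
\qquad\text{and}\qquad
\Omega=(V\ot\R)\cap(\R\ot V).
$$
In particular, $I_0=I_1=0$.

\subsection*{The Koszul hypothesis}
The Koszul complex of $S$ is exact (see \cite{Priddy} or
\cite[Chapter~2]{PP}). We use only exactness in the middle of
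$$
\Omega\ot S_{n-3}\longrightarrow\R\ot S_{n-2}\longrightarrow V\ot S_{n-1},
$$
where each map multiplies the last factor of $V$ into $S$. An element of
$\R\ot V^{n-2}$ maps to zero in $V\ot S_{n-1}$ exactly when it lies in
$V\ot I_{n-1}$. Exactness therefore gives
\begin{equation}\label{eq:koszul}
(\R\ot V^{n-2})\cap(V\ot I_{n-1})\ \subset\
\Omega\ot V^{n-3}+\R\ot I_{n-2}
\qquad\text{for } n\geq2 .
\end{equation}

\subsection*{The smash product}
Let $S$ be a left $H$-module algebra, with action $s\mapsto{}^hs$
preserving degrees. Define
$$
\tau:H\ot V\longrightarrow V\ot H,\qquad
h\ot v\longmapsto\sum{}^{h_1}v\ot h_2 .
$$
As the kernel of the $H$-linear map $V\ot V\to S_2$, the space $\R$ is an
$H$-submodule. Hence
\begin{equation}\label{eq:stable}
(1\ot\tau)(\tau\ot1)(H\ot\R)\subset\R\ot H .
\end{equation}
Let $\cT=T_H(H\ot V\ot H)$. This is the algebra freely generated by the
algebra $H$ in degree $0$ and the vector space $V$ in degree $1$.
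The smash product $A=S\#H$ has components $A_n=S_n\ot H$ and the usual
presentation $A=\cT/(\R\cup\R')$, where $\R'$ is spanned by the elements
$hv-\sum({}^{h_1}v)h_2$.

Any quotient $\cH$ of $\cT$ is filtered by the images $\F_n\cH$ of
$\cT_0\oplus\cdots\oplus\cT_n$, and there is a natural surjection
$\cT\to\gr\cH$. The following definition is that of
\cite[Sections~2 and~5]{SW}, phrased without a choice of generating
relations.

\begin{definition}
Let $\cH$ be a quotient of $\cT$ for which $\cT\to\gr\cH$ factors through
$A$. It is a \emph{strong PBW deformation} of $A$ if the resulting
\emph{canonical map} $A\to\gr\cH$ is bijective. It is a
\emph{PBW deformation} of $A$ if there is some isomorphism of graded
algebras $A\cong\gr\cH$.
\end{definition}

\subsection*{Parameter functions}
By \emph{parameter functions} we mean linear maps
$$
\lambda:H\ot V\to H,\qquad \alpha:\R\to V\ot H,\qquad \beta:\R\to H
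$$
with $\lambda(1\ot v)=0$ for all $v$. (Equivalently, $\lambda$ is a linear
map on $\R'\cong(H/k1)\ot V$.) Let $\Hlab$ be the quotient of $\cT$ by the
relations
\begin{align}
hv&=\textstyle\sum({}^{h_1}v)h_2+\lambda(h\ot v)
&&\text{for } h\in H,\ v\in V,\label{eq:rel1}\\
r&=\alpha(r)+\beta(r)&&\text{for } r\in\R .\label{eq:rel2}
\end{align}
Their leading terms define $A$, so there is always a canonical surjection
$A\to\gr\Hlab$.

\subsection*{The six conditions}
Each summand below takes values in a tensor product of copies of $V$ and
$H$. As in \cite{SW}, the tensor factors are to be multiplied together in
$A$ before the two sides are compared.
\begin{enumerate}\itemsep=.6ex
\item[(1)] $1\ot\lambda-\lambda(m\ot1)+(\lambda\ot1)(1\ot\tau)=0$,
\item[(2)] $\lambda(\lambda\ot1)-(\lambda\ot1)(1\ot\alpha)
 =1\ot\beta-(\beta\ot1)(1\ot\tau)(\tau\ot1)$,
\item[(3)] $1\ot\alpha-(\alpha\ot1)(1\ot\tau)(\tau\ot1)
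 =\lambda\ot1+(1\ot\lambda)(\tau\ot1)$,
\item[(4)] $(\alpha\ot1)\big((1\ot\tau)(\alpha\ot1)-1\ot\alpha\big)
 +(1\ot\lambda)(\alpha\ot1)=1\ot\beta-\beta\ot1$,
\item[(5)] $(\beta\ot1)\big((1\ot\tau)(\alpha\ot1)-1\ot\alpha\big)
 =-\lambda(\beta\ot1)$,
\item[(6)] $\alpha\ot1-1\ot\alpha=0$.
\end{enumerate}
The domain is $H\ot H\ot V$ in (1), it is $H\ot\R$ in (2) and (3), and it
is $\Omega$ in (4), (5), and (6). Since $A_2=(V^2\ot H)/(\R\ot H)$,
Condition~(6) says precisely that
\begin{equation}\label{eq:six}
\big((1\ot\tau)(\alpha\ot1)-1\ot\alpha\big)(\Omega)\subset\R\ot H .
\end{equation}
Thus the left sides of (4) and (5) are defined when (6) holds.

\section{A normal form from the first condition}\label{sec:normal}

We fix parameter functions and let $E$ be the quotient of $\cT$ by the
relations \eqref{eq:rel1} alone.

\begin{lemma}\label{lem:normal}
If $H\to E$ is injective, then Condition~\textup{(1)} holds. If
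Condition~\textup{(1)} holds, then the multiplication map $T\ot H\to E$ is
bijective.
\end{lemma}

\begin{proof}
Expanding $h(h'v)=(hh')v$ in $E$ with \eqref{eq:rel1} gives
\begin{equation}\label{eq:one}
h\,\lambda(h'\ot v)+\sum\lambda(h\ot{}^{h'_1}v)\,h'_2=\lambda(hh'\ot v)
\end{equation}
in $E$. Read in $H$, this equation is Condition~(1), so the first claim
follows.

Now assume (1). The map $T\ot H\to E$ is onto because \eqref{eq:rel1} moves
elements of $H$ to the right. To see that it is injective, we make $T\ot H$
an $E$-module. Let $V$ act by left multiplication on $T$. Define operators
$h\,\cdot$ by recursion on degree, setting $h\cdot(1\ot h')=1\ot hh'$ and
$$
h\cdot(ve)=\sum({}^{h_1}v)(h_2\cdot e)+\lambda(h\ot v)\cdot e
\qquad\text{for } v\in V,\ e\in T\ot H .
$$
Then $1$ acts as the identity since $\lambda(1\ot v)=0$. The identities
$h\cdot(h'\cdot e)=(hh')\cdot e$, for all $h,h'$, are clear when $e$ has
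degree $0$. If they hold for $e$, then by \eqref{eq:one},
\begin{align*}
h\cdot(h'\cdot ve)
&=\sum({}^{h_1h'_1}v)(h_2h'_2\cdot e)
 +\Big(\sum\lambda(h\ot{}^{h'_1}v)\,h'_2+h\,\lambda(h'\ot v)\Big)\cdot e\\
&=(hh')\cdot ve .
\end{align*}
So $T\ot H$ is a $\cT$-module, and \eqref{eq:rel1} holds on it by
construction. For $a$ in $T$, the element $ah$ of $E$ sends $1\ot1$ to
$a\ot h$. This gives a left inverse to $T\ot H\to E$.
\end{proof}

\subsection*{Components}
\emph{Condition \textup{(1)} is assumed for the rest of this section and in
Sections~\ref{sec:five} and~\ref{sec:induction}.}
We identify $E$ with $T\ot H$ and write $[z]_n$ for the component of
$z\in E$ in $V^n\ot H$. Applying \eqref{eq:rel1} never raises degree, so
the filtration on $E$ is given by
$$
E_n=\bigoplus_{i\leq n}V^i\ot H,\qquad E_iE_j\subset E_{i+j}.
$$
Put
$$
p(r)=r-\alpha(r)-\beta(r)\in E_2\quad\text{for } r\in\R,
\qquad Q=p(\R)H,\qquad J=EQE .
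$$
Then $\Hlab=E/J$, and $\gr\Hlab$ in degree $n$ is the quotient of
$V^n\ot H$ by $[J\cap E_n]_n$. Hence $\Hlab$ is a strong PBW deformation of
$A$ if and only if
\begin{equation}\label{eq:goal}
[J\cap E_n]_n=I_n\ot H\qquad\text{for all } n\geq0 .
\end{equation}

\section{Five conditions from two elements}\label{sec:five}

For $x$ in $\Omega$, write $x=\sum_i v_i\ot r_i=\sum_j r'_j\ot v'_j$ with
$v_i,v'_j$ in $V$ and $r_i,r'_j$ in $\R$, and set
$$
\delta(x)=\sum_i v_i\,p(r_i)-\sum_j p(r'_j)\,v'_j\ \in J .
$$
The cubic terms cancel, so $\delta(x)$ lies in $E_2$.

\begin{lemma}\label{lem:five}
Conditions \textup{(2)} and \textup{(3)} hold if and only if $HQ\subset Q$.
Conditions \textup{(4)}, \textup{(5)}, and \textup{(6)} hold if and only if
$\delta(\Omega)\subset Q$.
\end{lemma}

\begin{proof}
In this proof, adjacent tensor factors in $H$ are always multiplied
together. By the definition of $Q$, an element $z$ of $E_2$ lies in $Q$
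exactly when
\begin{equation}\label{eq:test}
[z]_2\in\R\ot H,\qquad
[z]_1=-(\alpha\ot1)[z]_2,\qquad
[z]_0=-(\beta\ot1)[z]_2 .
\end{equation}
We put each of the two elements in normal form with the rule
$hv=(\tau+\lambda)(h\ot v)$ and apply this test.

{\bf The element $z=h\,p(r)$.} Its components are
\begin{align*}
[z]_2&=(1\ot\tau)(\tau\ot1)(h\ot r),\\
[z]_1&=\big((1\ot\lambda)(\tau\ot1)+\tau(\lambda\ot1)
        -(\tau\ot1)(1\ot\alpha)\big)(h\ot r),\\
[z]_0&=\big(\lambda(\lambda\ot1)-(\lambda\ot1)(1\ot\alpha)
        -1\ot\beta\big)(h\ot r).
\end{align*}
The first requirement of \eqref{eq:test} holds by \eqref{eq:stable}. The
second is Condition~(3), since multiplying $H\ot V$ into $A$ is the map
$\tau$. The third is Condition~(2). Finally, $Hp(\R)\subset Q$ is
equivalent to $HQ\subset Q$.

{\bf The element $z=\delta(x)$.} This is the image in $E$ of
$(\alpha\ot1+\beta\ot1-1\ot\alpha-1\ot\beta)(x)$, so its components are
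\begin{align*}
[z]_2&=\big((1\ot\tau)(\alpha\ot1)-1\ot\alpha\big)(x),\\
[z]_1&=\big((1\ot\lambda)(\alpha\ot1)+\tau(\beta\ot1)-1\ot\beta\big)(x),\\
[z]_0&=\lambda(\beta\ot1)(x).
\end{align*}
The first requirement of \eqref{eq:test} is Condition~(6), by
\eqref{eq:six}. The second is Condition~(4), and the third is
Condition~(5).
\end{proof}

\section{Relations in higher degree}\label{sec:induction}

We now show that these two elements are the only obstructions. This is
the one place where the Koszul hypothesis enters.

\begin{prop}\label{prop:induction}
If $HQ\subset Q$ and $\delta(\Omega)\subset Q$, then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Let $J_n=\sum_{i+j\leq n-2}E_iQE_j$. These spaces increase with $n$ and
have union $J$. They satisfy $J_0=J_1=0$, $J_n\subset E_n$, and
$E_iJ_n\subset J_{n+i}$. Since $HQ\subset Q$,
\begin{equation}\label{eq:Jn}
J_n=\sum_{i+j\leq n-2}V^i\,p(\R)\,V^jH,
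\qquad\text{and so}\qquad [J_n]_n=I_n\ot H .
\end{equation}
It is enough to prove that
\begin{equation}\label{eq:claim}
J_n\cap E_{n-1}\subset J_{n-1}\qquad\text{for all } n\geq1 .
\end{equation}
Indeed, repeated use of \eqref{eq:claim} gives $J\cap E_n=J_n$, and then
\eqref{eq:goal} follows from \eqref{eq:Jn}.

We argue by induction, the case $n=1$ being trivial. Let $n\geq2$, let
$z\in J_n\cap E_{n-1}$, and put
$$
C=J_{n-1}+VJ_{n-1}.
$$

{\bf The element $z$ lies in $C$.}
For $\xi$ in $\R\ot(V^{n-2}\ot H)$, let $\tilde\xi$ be its image under the
linear map $r\ot e\mapsto p(r)e$. Note that $[\tilde\xi]_n=\xi$. By
\eqref{eq:Jn}, we may write $z=c+\tilde\xi$ with $c$ in $C$. As $[z]_n=0$,
$$
\xi=-[c]_n\in V\ot I_{n-1}\ot H .
$$
By \eqref{eq:koszul}, tensored with $H$, the element $\xi$ is a sum of terms
of the following two kinds. We check that $\tilde\eta\in C$ for each such
term $\eta$.
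\begin{itemize}\itemsep=.6ex
\item Suppose $\eta=x\ot e$ with $x\in\Omega$ and $e\in V^{n-3}\ot H$.
In the notation defining $\delta(x)$,
$$
\tilde\eta=\sum_j p(r'_j)\,v'_j\,e=\sum_i v_i\,p(r_i)\,e-\delta(x)\,e
\ \in\ VQE_{n-3}+QE_{n-3}\ \subset\ C .
$$
\item Suppose $\eta=r\ot e$ with $r\in\R$ and $e\in I_{n-2}\ot H$.
Then $e\in J_{n-2}+E_{n-3}$ by \eqref{eq:Jn}. Since
$p(r)\in Q\subset H+VE_1$,
$$
\tilde\eta=p(r)\,e\ \in\ (H+VE_1)J_{n-2}+QE_{n-3}\ \subset\ C .
$$
\end{itemize}
Thus $\tilde\xi\in C$, and so $z\in C$.

{\bf Removing the first tensor factor.}
Write $z=z'+\sum_i u_iz_i$, where the $u_i$ form a basis of $V$ and $z'$
and the $z_i$ lie in $J_{n-1}$. Then
$0=[z]_n=\sum_i u_i\ot[z_i]_{n-1}$, so each $z_i$ lies in
$J_{n-1}\cap E_{n-2}$. By the induction hypothesis, each $z_i$ lies in
$J_{n-2}$. Hence $z\in J_{n-1}+VJ_{n-2}=J_{n-1}$.
\end{proof}

\section{The PBW theorem for Hopf actions on Koszul algebras}\label{sec:main}

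The following is \cite[Theorem~11.2]{SW}, with two signs corrected and with
no restriction on the characteristic or on the antipode.

\begin{thm}\label{thm:main}
Let $H$ be a Hopf algebra acting on a Koszul algebra $S$ and preserving its
grading. A filtered algebra $\cH$ is a strong PBW deformation of $S\#H$ if
and only if $\cH=\Hlab$ for parameter functions satisfying Conditions
\textup{(1)--(6)}. These parameter functions are uniquely determined by
$\cH$.
\end{thm}

\begin{proof}
{\bf The conditions are sufficient.}
If (1)--(6) hold, then Lemma~\ref{lem:normal}, Lemma~\ref{lem:five}, and
Proposition~\ref{prop:induction} give \eqref{eq:goal}. So $\Hlab$ is a
strong PBW deformation.

{\bf Finding the parameters.}
Let $\cH$ be a strong PBW deformation. Then $\F_0\cH=H$ and
$\F_1\cH=(V\ot H)\oplus H$. The image of $\R'$ in $\cH$ lies in $\F_0\cH$,
and that of $\R$ lies in $\F_1\cH$. Hence there are unique parameter
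functions for which \eqref{eq:rel1} and \eqref{eq:rel2} hold in $\cH$, and
we obtain a surjection $\Hlab\to\cH$. The composite of the surjections
$$
A\longrightarrow\gr\Hlab\longrightarrow\gr\cH
$$
is bijective, so both are bijective. It follows that $\Hlab\to\cH$ is
injective, that is, $\cH=\Hlab$.

{\bf The conditions are necessary.}
Since $H$ embeds in $\cH$, it embeds in $E$, and Lemma~\ref{lem:normal}
gives (1). Thus \eqref{eq:goal} holds. For $n=0,1$ it says that
$J\cap E_1=0$. For $n=2$ it says that any $z$ in $J\cap E_2$ has the same
quadratic component as some $q$ in $Q$, and then $z-q\in J\cap E_1=0$.
So $J\cap E_2=Q$. Both $HQ$ and $\delta(\Omega)$ lie in $J\cap E_2$, and
Lemma~\ref{lem:five} gives (2)--(6).
\end{proof}

\begin{remark}
The proof uses the coproduct only through \eqref{eq:stable} and the
identities $\tau(1\ot v)=v\ot1$ and
$\tau(m\ot1)=(1\ot m)(\tau\ot1)(1\ot\tau)$. It therefore applies to any
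algebra $H$ with a map $\tau$ having these three properties, invertible or
not. Likewise, $S$ may be any quadratic algebra satisfying
\eqref{eq:koszul}.
\end{remark}

\subsection*{Noetherian Hopf algebras}
In \cite{SW}, the word ``strong'' is removed from the theorem when
$H\ot H^{\rm op}$ is Noetherian. That hypothesis makes $H$ right
Noetherian, and the ascending chain argument of \cite[Section~3]{SW} needs
no more than this.

\begin{cor}
If $H$ is right Noetherian, then the PBW deformations of $S\#H$ are exactly
the algebras $\Hlab$ whose parameters satisfy Conditions
\textup{(1)--(6)}.
\end{cor}

\begin{proof}
We must show that a PBW deformation $\cH$ is strong. The canonical map
followed by an isomorphism $\gr\cH\cong A$ is a surjective graded algebra
endomorphism $\varphi$ of $A$. For fixed $n$, the spaces
$A_n\cap\Ker\varphi^j$ form an ascending chain in the finitely generated
right $H$-module $A_n$, so they agree for some $j$ and $j+1$. If $a\in A_n$
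and $\varphi(a)=0$, write $a=\varphi^j(b)$ with $b\in A_n$. Then
$\varphi^{j+1}(b)=0$, so $a=\varphi^j(b)=0$. Hence the canonical map is
injective.
\end{proof}

\subsection*{Lifting cocycles}
A \emph{graded deformation} of $A$ is an associative $k[t]$-bilinear
product $a\star b=ab+\sum_{i\geq1}\mu_i(a\ot b)t^i$ on $A[t]$, with
identity $1_A$ and with each $\mu_i$ of degree $-i$. We recover the lifting
criterion of \cite[Corollary~11.3]{SW}.

\begin{cor}\label{cor:lift}
Let $\mu:A\ot A\to A$ be a Hochschild $2$-cocycle of degree $-1$ that
vanishes when either argument is $1$. Put
$$
\lambda(h\ot v)=\mu\big(h\ot v-\tau(h\ot v)\big)
\qquad\text{and}\qquad\alpha(r)=\mu(r).
$$
Then $\mu=\mu_1$ for some graded deformation of $A$ if and only if
Conditions \textup{(1)--(6)} hold for some $\beta$.
\end{cor}

\begin{proof}
Given such a deformation, set $t=1$. The resulting filtered algebra
contains $H$ and has associated graded algebra $A$, so it is a strong PBW
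deformation. Expanding the $\star$-products in \eqref{eq:rel1} and
\eqref{eq:rel2} shows that its first two parameters are $\lambda$ and
$\alpha$. Now apply Theorem~\ref{thm:main}.

Conversely, assume (1)--(6). Choose a graded linear section
$\sigma:S\to T$. By Theorem~\ref{thm:main}, the map
$s\ot h\mapsto\sigma(s)h$ identifies $A$ with $\Hlab$ as a vector space.
The product of $\Hlab$ becomes $ab+\sum_{i\geq1}\mu_i(a\ot b)$ with $\mu_i$
of degree $-i$, and inserting powers of $t$ gives a graded deformation
$\star$. By \eqref{eq:rel1} and \eqref{eq:rel2}, the cocycle
$\nu=\mu-\mu_1$ vanishes on $\R$ and on each $h\ot v-\tau(h\ot v)$. It
vanishes on $H\ot H$ by degree. Hence $H$ and $V$ satisfy the defining
relations of $A$ in the algebra $A[t]/(t^2)$ with product
$ab+\nu(a\ot b)t$. We obtain an algebra map $a\mapsto a+f(a)t$ from $A$ to
this algebra, with $f$ of degree $-1$, and so
$$
\nu(a\ot b)=f(ab)-f(a)b-af(b).
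$$
The map $\Phi=1+tf$ is invertible on $A[t]$ because $f$ lowers degree.
The product $\Phi(\Phi^{-1}a\star\Phi^{-1}b)$ is a graded deformation with
first-order term $\mu_1+\nu=\mu$.
\end{proof}

\appendix
\section{The signs in Conditions (2) and (4)}\label{app:signs}

In \cite[Theorem~11.2]{SW}, the term $(\lambda\ot1)(1\ot\alpha)$ of (2) is
printed with a plus sign, and the term $(1\ot\lambda)(\alpha\ot1)$ of (4)
with a minus sign. We show that each sign must be reversed. Assume, as in
\cite{SW}, that the characteristic of $k$ is not $2$.

\begin{example}
Let $H=k[y]$, with $y$ primitive, act trivially on $S=k[v,w]$. For $c$ in
$k$ and $r=v\ot w-w\ot v$, put
$$
\lambda(h\ot v)=\frac{dh}{dy},\qquad
\lambda(h\ot w)=y\,\frac{dh}{dy},\qquad
\alpha(r)=c\,v\ot1,\qquad\beta=0 .
$$
Condition~(1) is the Leibniz rule. Both sides of (3) vanish because $A$ is
commutative, and (4)--(6) are vacuous because $\Omega=0$. On $h\ot r$, the
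map $\lambda(\lambda\ot1)$ takes the value $-dh/dy$, and
$(\lambda\ot1)(1\ot\alpha)$ takes the value $c\,dh/dy$. So our
Condition~(2) holds exactly for $c=-1$, and the printed one exactly for
$c=1$. In $\Hlab$ we have $[y,v]=1$, $[y,w]=y$, and $[v,w]=cv$, whence
$$
c=[y,[v,w]]=[[y,v],w]+[v,[y,w]]=-1 .
$$
Thus for $c=1$ all six printed conditions hold, but $\Hlab=0$.
\end{example}

\begin{example}
Let $V=kv$ and $\R=V\ot V$. Let $H=k[g^{\pm1}]$, with $g$ grouplike, act by
${}^gv=qv$, where $q\neq0,\pm1$. Write $u$ for the image of $v$ in $S$, so
that $u^2=0$ and $gu=qug$ in $A$. The surjection $\cT\to A$ that fixes $H$
and sends $v$ to $u+g$ presents $A$ as a strong PBW deformation of itself.
In this quotient,
$$
gv=q\,vg+(1-q)g^2\qquad\text{and}\qquad v^2=(1+q)\,vg-q\,g^2 .
$$
Its parameters therefore satisfy
$$
(1\ot\lambda)(\alpha\ot1)(v\ot v\ot v)=(1-q^2)\,v\ot g^2\neq0 .
$$
They satisfy our Condition~(4) by Theorem~\ref{thm:main}, so they violate
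the printed one.
\end{example}

\end{document}
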